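\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HS}{{\mathscr L_2}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Classical--quantum correspondence: a short proof]
{A short proof of classical--quantum correspondence in Lindblad evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galkowski and Zworski that Lindblad
evolution is approximated by Fokker--Planck evolution, to all orders and in the
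Hilbert--Schmidt norm, far beyond the Ehrenfest time. No calculus of exotic
symbols is needed, and the classical estimate comes from one differential
inequality, which also removes the polynomial losses attributed to friction. In
one part of its parameter range (very strong coupling, with jump operators
producing a drift) the original statement is false. We give a counterexample
there, and show that the statement becomes true if its exponential rate is
increased.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

The state of a quantum system in contact with a Markovian environment is an
operator $A(t)$ on $L^2(\RR^n)$. It evolves by the equation of
Gorini--Kossakowski--Sudarshan \cite{gks} and Lindblad \cite{lin},
\begin{equation}
\label{eq:lind}
\partial_tA=\cL A,\qquad
\cL A:=\frac ih[P,A]+\frac{\gamma}{2h}\sum_{j=1}^J
\big(2L_jAL_j^*-L_j^*L_jA-AL_j^*L_j\big).
\end{equation}
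Here $0<h\le1$, $P$ is the Hamiltonian, the $L_j$ are the jump operators, and
$\gamma$ is the strength of the coupling. For $\gamma=0$ classical mechanics
describes $A(t)$, in general, only until the Ehrenfest time $t\sim\log(1/h)$.
Hern\'andez--Ranard--Riedel \cite{hrr,hrrb} proved that for
$\gamma\gg h^{1/3}$ a classical description of Gaussian states lasts much
longer. Galkowski--Zworski \cite[Theorem 4]{gz} then obtained an expansion to
all orders, for general initial data, in the Hilbert--Schmidt class $\HS$. Our
purpose is to simplify the proof of their theorem.

\subsection{Hypotheses and the Fokker--Planck operator}
Let $z=(x,\xi)\in\RR^{2n}$, let $\Op$ be the semiclassical Weyl quantization
(see \S\ref{s:sym}), and let $S_{(k)}$ be the space of smooth functions whose
derivatives of every order $\geq k$ are bounded. We write
$H_f=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$ and
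$\{f,g\}=H_fg$. The following hypotheses, which are those of \cite{gz}, are in
force throughout:
\begin{gather}
\label{eq:ass}
P=\Op(p),\quad p=\bar p\in S_{(2)},\qquad L_j=\Op(\ell_j),\quad \ell_j\in S_{(1)},\\
\label{eq:ell}
\mathbf H\mathbf H^*\geq cI,\quad c>0,\qquad
\mathbf H:=[H_{\ell_1},\dots,H_{\ell_J},H_{\bar\ell_1},\dots,H_{\bar\ell_J}],\\
\label{eq:tech}
|\partial^\alpha\Im\ell_j|\,|\ell_j|+|\Im\ell_j|\,|\partial^\alpha\ell_j|
\le C_\alpha,\qquad|\alpha|\ge2 .
\end{gather}
Write $\ell_j=u_j+iv_j$ with $u_j,v_j$ real. The \emph{drift} and the
\emph{friction} are
\[
V:=\sum_j(u_jH_{v_j}-v_jH_{u_j}),\qquad
\mu:=\tfrac12\operatorname{div}V=\frac1{2i}\sum_j\{\ell_j,\bar\ell_j\},
\]
and the Fokker--Planck operator of \cite{gz} is
\begin{equation}
\label{eq:FP}
Q=H_p+\gamma(V+2\mu)+\frac{\gamma h}2\sum_j(H_{u_j}^2+H_{v_j}^2).
\end{equation}
We denote by $U(t)$ the solution operator of $\partial_ta=Qa$. Two growth rates
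will appear:
\begin{equation}
\label{eq:M}
M_0:=\sup\mu,\qquad
M:=\begin{cases}M_0+C_0h&\text{in general},\\ C_0h^2&\text{if }\mu\equiv0,\end{cases}
\end{equation}
where $C_0>0$ is fixed in Proposition \ref{p:quant}. A solution of
\eqref{eq:lind} is a function $A\in C([0,\infty);\HS)$ whose Schwartz kernel
satisfies the equation in $\mathscr S'$.

\subsection{Lindblad propagation for $L^2$ based symbols}
We write $a\in rS^{L^2}_\rho$ if
\[
h^{-n/2}\|\partial^\alpha a\|_{L^2(\RR^{2n})}\le C_\alpha\,r\,h^{-\rho|\alpha|}
\quad\text{for all }\alpha,
\]
with constants independent of $h$, $\gamma$ and $t$. The main result is the
following consequence of Theorem \ref{t:gen} in \S\ref{s:comp}.

\begin{theo}
\label{t:main}
Let $0\le\rho\le\frac23$ and $h^{2\rho-1}\le\gamma\le h^{-1}$. If
$\rho<\frac12$, assume also that $V\equiv0$. Let $A(t)$ solve \eqref{eq:lind}
with $A(0)=\Op(a_0)$, $a_0\in S^{L^2}_\rho$, and put
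$\theta:=(1+\gamma)\,t\,h^{2-3\rho}$. Then for every $N\geq0$ there are $C_N$
and $a(t)\in e^{M_0\gamma t}S_\rho^{L^2}$ such that, for all $t\ge0$,
\begin{equation}
\label{eq:main}
\|A(t)-\Op(a(t))\|_\HS\le C_Ne^{M\gamma t}\theta^{N+1},\qquad
a(t)-U(t)a_0\in e^{M_0\gamma t}\theta\,S^{L^2}_\rho .
\end{equation}
\end{theo}

This is \cite[Theorem 4]{gz}, with and without friction, up to two differences.
First, when $\mu\not\equiv0$ the bounds in \cite{gz} carry additional powers of
$1+\gamma^{3/2}h^{1/2}t$, so \eqref{eq:main} is stronger. Second, \cite{gz}
imposes no condition on $V$ when $\rho<\frac12$, a range in which
$\gamma\to\infty$. The condition $V\equiv0$ holds for self-adjoint jump
operators. If it is omitted, the statement is false for every $\rho<\frac12$:

\begin{theo}
\label{t:ex}
Let $n=J=2$, $0\le\rho<\frac12$, $\gamma=h^{2\rho-1}$, and
\[
p=\sin x_1-x_1,\quad\ell_1=x_1+i\xi_1,\quad\ell_2=x_2-i\xi_2,\quad
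a_0=2\pi h\,e^{-|z|^2/2}\in S^{L^2}_\rho .
\]
Then \eqref{eq:ass}--\eqref{eq:tech} hold, $\mu\equiv0$, and for some $c>0$ and
all small $h$ the solution with $A(0)=\Op(a_0)$ satisfies
\begin{equation}
\label{eq:lower}
\sup_{0\le\gamma t\le\log(1/h)}\|A(t)-\Op(U(t)a_0)\|_\HS\ge c\,h^{\frac32-2\rho}.
\end{equation}
\end{theo}

\noindent
{\bf Remarks.} 1. The conclusion of \cite[Theorem 4]{gz}, for any $N$, would
bound the left side of \eqref{eq:lower} by $h^{2-3\rho}$ times a power of
$\log(1/h)$. This is impossible, as $2-3\rho>\frac32-2\rho$. The gap is in the
energy estimate of \cite[\S5]{gz}, where the commutator
$\gamma[V,\partial^\alpha]$ is estimated without its factor $\gamma$. Smith
\cite[\S1.3]{smith} notes that the drift forces an upper bound on $\gamma$ in
his related estimates. Theorem \ref{t:gen} covers this range too, with the same
powers of $\theta$ and a larger exponential rate.

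\noindent
2. We keep the scheme of \cite{gz}, in which Duhamel's formula combines bounds
on $\cL-Q$, on $U(t)$ and on $e^{t\cL}$. The work lies in these three bounds,
and that is where the proof is simplified.
\begin{itemize}
\item For $\cL-Q$, \cite[\S2]{gz} builds a calculus for $S_\rho^{L^2}$ using
stationary phase in mixed $L^\infty$--$L^2$ symbol spaces. We use instead that
$\HS$ is an ideal \emph{for each value $s\le h$ of Planck's constant}. This
bounds the Taylor remainders in $s$ directly, and shows that
$\cL-Q:H^{k+3}\to H^k$ has norm $O((1+\gamma)h^2)$ in ordinary Sobolev spaces.
The exponent $\rho$ plays no role.
\item For $U(t)$, the induction on space-time norms in \cite[\S5]{gz} is
replaced by the single inequality \eqref{eq:key}, which compares the $H^k$ norm
directly with the $L^2$ norm.
\item For $e^{t\cL}$ the method is that of \cite[\S4 and Appendix A]{gz},
including the cutoff argument which is credited there to earlier work (see
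\cite[\S C.2.2]{z12}). It is shortened by using Cauchy--Schwarz in place of
exact identities, and density in place of a symbolic expansion.
\end{itemize}

\noindent
3. Li \cite{li} (trace norm, real jump functions) and Smith \cite{smith}
(subelliptic diffusion) have carried the scheme of \cite{gz} to other
frictionless settings. Both construct parametrices for the Fokker--Planck
equation, and \cite{li} uses an $L^1$ version of the calculus of \cite{gz}. The
sharpness of the threshold $\gamma\sim h^{1/3}$ is studied in \cite{hrrc}, by an
example which, like ours, exploits an instability over logarithmic times.

\noindent
4. Our tools are known ones. The operators $T_s(f)$ of \S\ref{s:sym} are the
Bopp operators, see \cite{dgl}. Taylor's formula in Planck's constant is the
usual source of the remainder in the Moyal expansion, also in \cite{gz}. For
closed systems, comparisons of Wigner functions in Sobolev norms appear in
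\cite{ap}. Combining an energy inequality with interpolation is a classical way
to get time-uniform bounds for parabolic equations.

\medskip

No result of \cite{gz} is used below. In \S\ref{s:sym} we list the textbook
facts on Weyl quantization that we need and estimate Moyal products. The quantum
evolution is bounded in \S\ref{s:quant}, and $\cL-Q$ and $U(t)$ are bounded in
\S\ref{s:cla}. Theorem \ref{t:main} is proved in \S\ref{s:comp}. The
counterexample, on which nothing else depends, is in \S\ref{s:ex}.

\section{Symbols and the Moyal product}
\label{s:sym}

For $m$ a power of $\langle z\rangle$, let $S(m)$ be the space of $f$ with
$|\partial^\alpha f|\le C_\alpha m$ for all $\alpha$. For $s>0$, Weyl
quantization with Planck's constant $s$ is
\[
\Op_s(f)\psi(x):=\frac1{(2\pi s)^n}\iint f\Big(\frac{x+y}2,\xi\Big)
e^{\frac is\langle x-y,\xi\rangle}\psi(y)\,dy\,d\xi,\qquad\Op:=\Op_h .
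\]
Plancherel's theorem gives
\begin{equation}
\label{eq:iso}
\|\Op_s(a)\|_\HS=(2\pi s)^{-n/2}\|a\|_{L^2}.
\end{equation}
For $-1\le s\le1$ the Moyal product is
\[
f\#_sg:=e^{\frac{is}2(D_\xi\cdot D_y-D_x\cdot D_\eta)}
\big(f(x,\xi)g(y,\eta)\big)\big|_{(y,\eta)=(x,\xi)},\qquad D=-i\partial .
\]
Thus $f\#_0g=fg$, $f\#_{-s}g=g\#_sf$, and $\partial_z$ satisfies Leibniz's rule
for $\#_s$. We use the following facts, valid in every dimension
\cite[Theorems 4.16--4.18, 4.23, 4.32]{z12}. Each bound is uniform in $s$ and
involves finitely many seminorms of the symbols.
\begin{itemize}
\item[(W1)] The map $\#_s:S(m_1)\times S(m_2)\to S(m_1m_2)$ is bounded. For
$s>0$ the operators $\Op_s(f)$, $f\in S(m)$, act continuously on $\mathscr S$
and $\mathscr S'$, and $\Op_s(f)\Op_s(g)=\Op_s(f\#_sg)$. In particular $\#_s$ is
associative.
\item[(W2)] If $f\in S(1)$ and $0<s\le1$, then $\|\Op_s(f)\|_{L^2\to L^2}\le C$.
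\item[(W3)] If $f\in S(1)$ and $f\ge0$, then $\Op(f)\ge-Ch$.
\end{itemize}
Differentiating the exponential in the definition of $\#_s$ gives
\begin{equation}
\label{eq:ds}
\partial_s(f\#_sg)=\frac1{2i}\sum_{k=1}^n
\big(\partial_{\xi_k}f\,\#_s\,\partial_{x_k}g-\partial_{x_k}f\,\#_s\,\partial_{\xi_k}g\big).
\end{equation}

For operators on $\mathscr S(\RR^{2n})$ we write $B=\cO_m(r)$ if
\[
\|Ba\|_{H^k}\le C_k\,r\,\|a\|_{H^{k+m}},\qquad k=0,1,2,\dots,
\]
where the Sobolev norms are the usual ones, without a parameter. Then
$\cO_m(r)\cO_{m'}(r')=\cO_{m+m'}(rr')$. In a product of operators, a function
stands for multiplication by that function. Put $T_s(f)a:=f\#_sa$. By (W1) this
operator preserves $\mathscr S=\bigcap_NS(\langle z\rangle^{-N})$.

\begin{lemm}
\label{l:T}
If $f\in S_{(m)}$, $m\geq0$, then $\partial_s^mT_s(f)=\cO_m(1)$, uniformly for
$|s|\le1$.
\end{lemm}

\begin{proof}
Let $m=0$ and $s>0$. By \eqref{eq:iso}, (W1) and (W2),
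\[
\|f\#_sa\|_{L^2}=(2\pi s)^{n/2}\|\Op_s(f)\Op_s(a)\|_\HS
\le\|\Op_s(f)\|_{L^2\to L^2}\|a\|_{L^2}\le C\|a\|_{L^2}.
\]
For $s<0$ the two factors are interchanged, and the case $s=0$ is trivial.
Leibniz's rule extends the bound to $H^k$.

For $m\geq 1$, use Leibniz's rule to write \eqref{eq:ds} as
\[
\partial_sT_s(f)=\frac1{2i}\sum_k
\big(\partial_{x_k}T_s(\partial_{\xi_k}f)-\partial_{\xi_k}T_s(\partial_{x_k}f)\big).
\]
Iterating, we obtain, with constant coefficients $c_{\alpha\beta}$,
\begin{equation}
\label{eq:dm}
\partial_s^mT_s(f)=\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}\,
\partial^\alpha\,T_s(\partial^\beta f).
\end{equation}
The case $m=0$ applies to $\partial^\beta f\in S(1)$.
\end{proof}

The operators
\[
\cD_f:=\tfrac ih\big(T_h(f)-T_{-h}(f)\big),\qquad
\cM_f:=\tfrac12\big(T_h(f)+T_{-h}(f)\big)
\]
represent $A\mapsto\frac ih[\Op(f),A]$ and
$A\mapsto\frac12(\Op(f)A+A\Op(f))$ on symbols. We compare them with their
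classical limits.

\begin{lemm}
\label{l:D}
For $f\in S_{(1)}$ we have $\cD_f=\cO_1(1)$. For $f\in S_{(2)}$ we have
\begin{equation}
\label{eq:D2}
\cM_f-f=\cO_2(h^2),\qquad\cD_f-H_f=\cO_2(h).
\end{equation}
If in addition $u\in S_{(1)}$ and $u\,\partial^\beta f\in S(1)$ for $|\beta|=2$
(for instance if $u=1$), then
\begin{equation}
\label{eq:D3}
(\cD_f-H_f)\,u=\cO_3(h^2).
\end{equation}
\end{lemm}

\begin{proof}
Let primes denote derivatives in $s$. Then
$\cD_f=\frac ih\int_{-h}^hT'_s(f)\,ds$. Since $T_0(f)=f$ and
$T_0'(f)=\frac1{2i}H_f$, Taylor's formula gives
\begin{align}
\cM_f-f&=\frac12\int_0^h(h-s)\big(T''_s(f)+T''_{-s}(f)\big)\,ds,\notag\\
\label{eq:taylor}
\cD_f-H_f&=\frac ih\int_0^h(h-s)\big(T''_s(f)-T''_{-s}(f)\big)\,ds .
\end{align}
Lemma \ref{l:T} now proves everything except \eqref{eq:D3}.

Let $\equiv$ denote equality modulo $\cO_1(|s|)$. By Lemma \ref{l:T},
$T_s(w)\equiv w$ for every $w\in S_{(1)}$. Put $g=\partial^\beta f\in S(1)$,
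$|\beta|=2$. By \eqref{eq:ds} and (W1), $g\#_su-gu$ is $O(|s|)$ in $S(1)$. As
$gu\in S(1)$,
\[
T_s(g)\,u\equiv T_s(g)T_s(u)=T_s(g\#_su)\equiv T_s(gu)\equiv gu .
\]
The right side does not depend on $s$, so \eqref{eq:dm} gives
$(T_s''(f)-T_{-s}''(f))\,u=\cO_3(|s|)$. Inserting this in \eqref{eq:taylor}
proves \eqref{eq:D3}.
\end{proof}

\section{The Lindblad semigroup on Hilbert--Schmidt operators}
\label{s:quant}

In this section operators are identified with their Schwartz kernels, so that
$\HS=L^2(\RR^{2n})$. Norms and inner products are those of $\HS$.

\begin{prop}
\label{p:quant}
There is $C_0$ such that the following holds with $M$ given by \eqref{eq:M}. If
$A,F\in C([0,\infty);\HS)$ and $\partial_tA=\cL A+F$ in $\mathscr S'$, then
\begin{equation}
\label{eq:stab}
\|A(t)\|\le e^{M\gamma t}\|A(0)\|+\int_0^te^{M\gamma(t-r)}\|F(r)\|\,dr .
\end{equation}
Moreover, \eqref{eq:lind} has a unique solution for each $A(0)\in\HS$.
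\end{prop}

\begin{proof}
First let $A\in\mathscr S$. The term $\frac ih[P,A]$ does not contribute to
$\Re\langle\cL A,A\rangle$. For $L=L_j$, cyclicity of the trace and the
Cauchy--Schwarz inequality give
\begin{align*}
\Re\langle2LAL^*-L^*LA-AL^*L,A\rangle
&=2\Re\langle LA,AL\rangle-\|LA\|^2-\|AL^*\|^2\\
&\le\|AL\|^2-\|AL^*\|^2=\tr\big(A[L,L^*]A^*\big).
\end{align*}
By \eqref{eq:ds} and Taylor's formula, the symbol
$\sum_j(\ell_j\#_h\bar\ell_j-\ell_j\#_{-h}\bar\ell_j)$ of $\sum_j[L_j,L_j^*]$
is $2h\mu+O(h^3)$ in $S(1)$. So (W2) and (W3), the latter not needed if
$\mu\equiv0$, give $\sum_j[L_j,L_j^*]\le2hM$ for a suitable $C_0$. Hence
\begin{equation}
\label{eq:diss}
\Re\langle\cL A,A\rangle\le M\gamma\|A\|^2,\qquad A\in\mathscr S .
\end{equation}
By Gr\"onwall's inequality this proves \eqref{eq:stab} when
$A\in C^1([0,\infty);\mathscr S)$.

To treat general $A$ we fix $h,\gamma$ and regularize. On kernels, the map
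$A\mapsto\Op(f)A\Op(g)$ is the Weyl quantization of $f(x,\xi)g(y,-\eta)$. Thus,
by \eqref{eq:ass} and (W1), $\cL$ is the quantization of a symbol
$\lambda(w)$, $w\in\RR^{4n}$, with $\nabla\lambda\in S(\langle w\rangle)$. Take
$\chi\in C_c^\infty(\RR^{4n})$ equal to $1$ near $0$, and let
$E_\delta:\mathscr S'\to\mathscr S$ be the quantization of
$\chi_\delta(w):=\chi(\delta w)$, $0<\delta\le1$. Since $\nabla\chi_\delta$ is
bounded in $S(\langle w\rangle^{-1})$, \eqref{eq:ds} shows that the symbol
$\int_{-h}^h\partial_s(\chi_\delta\#_s\lambda)\,ds$ of $[E_\delta,\cL]$ is
bounded in $S(1)$. By (W2), $E_\delta$ and $[E_\delta,\cL]$ are bounded on
$\HS$ uniformly in $\delta$. For $A\in\mathscr S$ we have $E_\delta A\to A$ in
$\mathscr S$ as $\delta\to0$, because $\chi_\delta\to1$ in
$S(\langle w\rangle)$. By density,
\begin{equation}
\label{eq:fried}
E_\delta A\to A,\qquad[E_\delta,\cL]A\to0\qquad\text{in $\HS$, for every }A\in\HS .
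\end{equation}
Now $E_\delta A\in C^1([0,\infty);\mathscr S)$ solves the equation with source
$E_\delta F+[E_\delta,\cL]A$. Applying \eqref{eq:stab} to it and using
dominated convergence gives \eqref{eq:stab} for $A$, and hence uniqueness.

For existence, note that \eqref{eq:diss} and \eqref{eq:fried} also hold for the
formal adjoint of $\cL$, whose symbol is $\bar\lambda$. By \eqref{eq:fried},
the inequality \eqref{eq:diss} for that operator extends to its maximal domain.
So the closure of $(\cL-M\gamma)|_{\mathscr S}$ and its adjoint are both
dissipative. Such an operator generates a strongly continuous semigroup, by the
Lumer--Phillips theorem \cite[Chapter 1, Corollary 4.4]{pazy}.
\end{proof}

\section{The Fokker--Planck dynamics}
\label{s:cla}

From now on $\cL$ acts on symbols: $\Op(\cL a):=\cL\Op(a)$.

\begin{prop}
\label{p:R}
We have $R:=\cL-Q=\cO_3\big((1+\gamma)h^2\big)$.
\end{prop}

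\begin{proof}
If $L=Y+iZ$ with $Y,Z$ symmetric, expanding both sides shows that
\begin{multline*}
2LAL^*-L^*LA-AL^*L\\
=-[Y,[Y,A]]-[Z,[Z,A]]+i[Z,YA+AY]-i[Y,ZA+AZ].
\end{multline*}
This gives the first formula below. The second is \eqref{eq:FP}, since
$\mu=\sum_j\{v_j,u_j\}$.
\begin{equation}
\label{eq:LQ}
\begin{aligned}
\cL&=\cD_p+\gamma\sum_j(\cD_{v_j}\cM_{u_j}-\cD_{u_j}\cM_{v_j})
+\frac{\gamma h}2\sum_j(\cD_{u_j}^2+\cD_{v_j}^2),\\
Q&=H_p+\gamma\sum_j(H_{v_j}\circ u_j-H_{u_j}\circ v_j)
+\frac{\gamma h}2\sum_j(H_{u_j}^2+H_{v_j}^2).
\end{aligned}
\end{equation}
Let $(u,v)$ be $(u_j,v_j)$ or $(v_j,u_j)$. By \eqref{eq:ass} and
\eqref{eq:tech},
\begin{equation}
\label{eq:uv}
u\,\partial^\beta v\in S(1),\qquad|\beta|=2 .
\end{equation}
We subtract term by term in \eqref{eq:LQ} and apply Lemma \ref{l:D}:
\begin{align*}
\cD_p-H_p&=\cO_3(h^2),\\
\cD_v\cM_u-H_v\circ u&=\cD_v(\cM_u-u)+(\cD_v-H_v)\,u=\cO_3(h^2),\\
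\cD_u^2-H_u^2&=\cD_u(\cD_u-H_u)+(\cD_u-H_u)H_u=\cO_3(h).\qedhere
\end{align*}
\end{proof}

We turn to $U(t)$. Hamiltonian vector fields are divergence free, so
\begin{equation}
\label{eq:div}
Q=X+2\gamma\mu+\gamma h\,\nabla\cdot G\nabla,\qquad
X:=H_p+\gamma V,\qquad G:=\tfrac14\mathbf H\mathbf H^* .
\end{equation}
The matrix $G\in S(1)$ is real, symmetric and uniformly positive,
$\mu\in S(1)$, and by \eqref{eq:ass} and \eqref{eq:uv} the coefficients of
$H_p$ and $V$ lie in $S_{(1)}$.

For fixed $h,\gamma$ the Cauchy problem for $\partial_t-Q$ is well posed in
$\mathscr S$, for a standard reason. For bounded $t$, the flow $\varphi_t$ of
$X$ has bounded derivatives of all positive orders, and
$\langle\varphi_t(z)\rangle\asymp\langle z\rangle$. The substitution
$a(t)=b(t)\circ\varphi_t$ removes $X$ and leaves a uniformly parabolic equation
with coefficients bounded in $S(1)$. Such an equation keeps its form under
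conjugation by powers of $\langle z\rangle$, and it is uniquely solvable in
every $H^k$ (Lions' theorem \cite[Theorem 10.9]{brezis} for the pair
$H^{k+1}\subset H^k$). The same applies to the formal adjoint of $Q$, so by
duality solutions in $C([0,\infty);L^2)$ are unique.

For $0<\varepsilon\le1$ define
\[
\|a\|_k^2:=(2\pi h)^{-n}\sum_{|\alpha|\le k}\|(\varepsilon\partial)^\alpha a\|_{L^2}^2,
\qquad\text{so that}\quad\|a\|_0=\|\Op(a)\|_\HS,
\]
and let $\langle\cdot,\cdot\rangle_k$ be the corresponding inner product.

\begin{prop}
\label{p:U}
Suppose that $\varepsilon^2\le\gamma h$. For each $k$ there are
$C_k,\Gamma_k\geq0$, independent of $h,\gamma,\varepsilon$, such that
\[
\|U(t)a_0\|_k\le C_ke^{(M_0+\Gamma_k)\gamma t}\|a_0\|_k,\qquad t\ge0,\quad a_0\in H^k .
\]
If $\varepsilon^2\le h$ or $V\equiv0$, one can take $\Gamma_k=0$.
\end{prop}

\begin{proof}
By density it suffices to consider Schwartz functions; this also shows that
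$U(t)$ is strongly continuous on $H^k$. Put
$\nu:=\gamma h/\varepsilon^2\ge1$. As $\operatorname{div}X=2\gamma\mu$, the
operator $X+\gamma\mu$ is antisymmetric, and \eqref{eq:div} gives
\begin{equation}
\label{eq:L2}
\Re\langle Qa,a\rangle_0\le M_0\gamma\|a\|_0^2-c\nu\|\varepsilon\nabla a\|_0^2,
\qquad\text{hence}\quad\|U(t)a_0\|_0\le e^{M_0\gamma t}\|a_0\|_0 .
\end{equation}
We apply the first inequality to $(\varepsilon\partial)^\alpha a$,
$|\alpha|\le k$, and sum. By Leibniz's rule, each of
\[
[(\varepsilon\partial)^\alpha,H_p]a,\qquad
[(\varepsilon\partial)^\alpha,V+2\mu]a,\qquad
[(\varepsilon\partial)^\alpha,G]\,\varepsilon\nabla a
\]
has $\|\cdot\|_0$ norm at most $C\|a\|_k$, because the coefficients appear only
differentiated. Integrating by parts once in the term containing $G$, we get
\[
\Re\langle Qa,a\rangle_k\le\big((M_0+\Gamma_k)\gamma+C\nu\big)\|a\|_k^2
+C\nu\|a\|_k\|\varepsilon\nabla a\|_k-c\nu\|\varepsilon\nabla a\|_k^2 .
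\]
Here $\Gamma_k\gamma$ is the contribution of the commutator with
$\gamma(V+2\mu)$. It is absent if $V\equiv0$. If $\varepsilon^2\le h$, then
$\gamma\le\nu$ and it can be included in $C\nu$. In both cases we take
$\Gamma_k=0$. With $\omega:=(M_0+\Gamma_k)\gamma$, Young's inequality yields
\begin{equation}
\label{eq:key}
\Re\langle(Q-\omega)a,a\rangle_k
\le\nu\big(C'\|a\|_k^2-\tfrac c2\|\varepsilon\nabla a\|_k^2\big)
\le\nu\big(C''\|a\|_0^2-\|a\|_k^2\big).
\end{equation}
The second step is Plancherel's theorem, with $C''$ the maximum over
$\zeta\in\RR^{2n}$ of the polynomial
$(C'+1-\frac c2|\zeta|^2)\sum_{|\alpha|\le k}\zeta^{2\alpha}$.

By \eqref{eq:key} and \eqref{eq:L2}, the function
$y(t):=e^{-2\omega t}\|U(t)a_0\|_k^2$ satisfies
$y'\le2\nu(C''\|a_0\|_0^2-y)$. Therefore
$y(t)\le\max(\|a_0\|_k^2,\,C''\|a_0\|_0^2)$ for all $t\geq0$.
\end{proof}

\section{Comparison of the quantum and classical evolutions}
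\label{s:comp}

For $a_0\in\bigcap_kH^k$, consider the terms of the Dyson series for
$\cL=Q+R$:
\[
b_0(t):=U(t)a_0,\qquad b_{j+1}(t):=\int_0^tU(t-r)Rb_j(r)\,dr .
\]
They are continuous in $t$ with values in every $H^k$.

\begin{theo}
\label{t:gen}
Let $0<\varepsilon\le1$, $\varepsilon^2\le\gamma h$, and
$\theta:=(1+\gamma)\,t\,h^2\varepsilon^{-3}$. Let $A(t)$ solve \eqref{eq:lind}
with $A(0)=\Op(a_0)$. For all $N,k\geq0$ there are $C,\Gamma\ge0$, independent
of $h,\gamma,\varepsilon,t$ and $a_0$, such that
\begin{align}
\label{eq:b}
\|b_N(t)\|_k&\le Ce^{(M_0+\Gamma)\gamma t}\,\theta^N\,\|a_0\|_{k+3N},\\
\label{eq:err}
\Big\|A(t)-\sum_{j=0}^N\Op(b_j(t))\Big\|_\HS
&\le Ce^{(M+\Gamma)\gamma t}\,\theta^{N+1}\,\|a_0\|_{3N+3}.
\end{align}
If $\varepsilon^2\le h$ or $V\equiv0$, one can take $\Gamma=0$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorem \ref{t:gen}]
Take $\varepsilon=h^\rho$. Then $\varepsilon^2\le\gamma h$, the two definitions
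of $\theta$ agree, and we can take $\Gamma=0$. Moreover
$a\in rS^{L^2}_\rho$ means exactly that $\|a\|_k\le C_kr$ for all $k$. When
$\theta\le1$, put $a(t)=\sum_{j\le N}b_j(t)$; then \eqref{eq:main} follows from
\eqref{eq:err} and \eqref{eq:b}. When $\theta>1$, put $a(t)=b_0(t)$, and use
\eqref{eq:err} with $N=0$ together with $\theta\le\theta^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
The norm $\|a\|_k$ is uniformly equivalent to
$h^{-n/2}\sum_{j\le k}\varepsilon^j\|a\|_{H^j}$. Hence Proposition \ref{p:R}
gives
\begin{equation}
\label{eq:Reps}
\|Ra\|_k\le C_k(1+\gamma)h^2\varepsilon^{-3}\|a\|_{k+3}.
\end{equation}
Let $\Gamma$ be the largest of the constants $\Gamma_j$, $j\le k+3N+3$, in
Proposition \ref{p:U}. Applying that proposition and \eqref{eq:Reps}
alternately gives \eqref{eq:b}. Since $(\partial_t-Q)b_0=0$ and
$(\partial_t-Q)b_{j+1}=Rb_j$,
\[
(\partial_t-\cL)\sum_{j=0}^Nb_j=-Rb_N,\qquad\sum_{j=0}^Nb_j(0)=a_0 .
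\]
By Proposition \ref{p:quant}, the left side of \eqref{eq:err} is at most
$\int_0^te^{M\gamma(t-r)}\|Rb_N(r)\|_0\,dr$. Now \eqref{eq:err} follows from
\eqref{eq:Reps}, from \eqref{eq:b} with $k=3$, and from $M_0\le M$.
\end{proof}

\noindent
{\bf Remark.} The special cases stated in the introduction of \cite{gz}
correspond to $N=0$. For $h$-independent observables and $\gamma\le h^{-1}$,
take $\varepsilon^2=\gamma h$. This gives \cite[Theorem 1]{gz} if $\gamma\le1$
or $V\equiv0$, and otherwise gives it with an additional factor
$e^{\Gamma\gamma t}$.

A mixture of coherent states has symbol $a_0=(2\pi h)^nK_h*\lambda$, where
$K_h=(\pi h)^{-n}e^{-|z|^2/h}$ and $\lambda$ is a probability measure. Take
$\varepsilon^2=h\min(1,\gamma)$. Then
$|(\varepsilon\partial)^\alpha K_h|\le C_\alpha K_{2h}=C_\alpha K_h*K_h$, so
$|(\varepsilon\partial)^\alpha a_0|\le C_\alpha K_h*a_0$ and
$\|a_0\|_3\le C\|a_0\|_0$. Thus, for every $\gamma>0$,
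\[
\|A(t)-\Op(U(t)a_0)\|_\HS\le
Ce^{M\gamma t}\,t\,(\gamma+\gamma^{-3/2})\,h^{1/2}\,\|A(0)\|_\HS ,
\]
which contains \cite[Theorem 2]{gz}.

\section{A lower bound on the error for strong coupling}
\label{s:ex}

In the example of Theorem \ref{t:ex} the drift compresses the symbol to the
scale $h^{1/2}$ in two of the variables. This is finer than $h^\rho$, and the
third derivative of $p$ detects the difference.

\begin{proof}[Proof of Theorem \ref{t:ex}]
The $\ell_j$ are linear and $\mathbf H\mathbf H^*=2I$, so the hypotheses hold.
With $z_j=(x_j,\xi_j)$ we have
$V=z_1\cdot\partial_{z_1}-z_2\cdot\partial_{z_2}$ and $\mu\equiv0$. For linear
$f$, $\cD_f=H_f$ and $\cM_f=f$. So \eqref{eq:LQ} becomes
\[
\cL=\cD_p+\gamma Q_0,\qquad Q=H_p+\gamma Q_0,\qquad
Q_0:=V+\tfrac h2\Delta,\qquad H_p=(1-\cos x_1)\partial_{\xi_1}.
\]
Let $e_1$ be the first coordinate vector. From
$e^{\pm ix_1}\#_sa=e^{\pm ix_1}a(x,\xi\mp\frac s2e_1)$ we find
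\begin{equation}
\label{eq:exR}
Ra=(\cD_p-H_p)a=\cos x_1\Big(\partial_{\xi_1}a
-\frac{a(x,\xi+\frac h2e_1)-a(x,\xi-\frac h2e_1)}h\Big).
\end{equation}
Use the time $\tau=\gamma t$, and write $A(t)=2\pi h\Op(b(\tau))$ and
$U(t)a_0=2\pi h\,a(\tau)$. The norm in \eqref{eq:lower} is then
$\|b-a\|_{L^2}$. The function $w:=\gamma h^{-1/2}(b-a)$ satisfies
\begin{equation}
\label{eq:w}
(\partial_\tau-Q_0-\gamma^{-1}\cD_p)\,w=h^{-1/2}Ra .
\end{equation}
Suppose that \eqref{eq:lower} fails. Since $h^{1/2}/\gamma=h^{3/2-2\rho}$,
there is a sequence $h\to0$ along which $w\to0$ in $L^2$, uniformly for
$\tau\le\log(1/h)$. We will pass to the limit in \eqref{eq:w}.

The solution of $\partial_\tau g=Q_0g$, $g(0)=a(0)$, is
\[
g=\frac1{\sigma_1\sigma_2}\exp\Big(-\frac{|z_1|^2}{2\sigma_1}-\frac{|z_2|^2}{2\sigma_2}\Big),
\qquad
\begin{aligned}
\sigma_1&=(1-\tfrac h2)e^{-2\tau}+\tfrac h2,\\
\sigma_2&=(1+\tfrac h2)e^{2\tau}-\tfrac h2 .
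\end{aligned}
\]
As $|1-\cos x_1|\le|x_1|$, we have
$\|H_pg\|_{L^2}\le\sigma_1^{-1}\|x_1\xi_1g\|_{L^2}=\frac12\|g\|_{L^2}\le
\frac12\|g(0)\|_{L^2}$. By \eqref{eq:L2}, $U(t)$ is a contraction on $L^2$, so
Duhamel's formula gives $\|a-g\|_{L^2}\le C\tau/\gamma$. Because
$\rho<\frac12$, this tends to $0$ uniformly for $\tau\le\log(1/h)$.

Now make the measure preserving substitution
\[
z_1=h^{1/2}\tilde z_1,\qquad z_2=h^{-1/2}\tilde z_2,\qquad
\tau=\tfrac12\log(1/h)+\tilde\tau,\qquad0<\tilde\tau<1 .
\]
In these variables $g$, and therefore $a$, converges in
$L^2((0,1)\times\RR^4)$ to the Gaussian $g_\infty$ given by the same formula
with $\sigma_1=e^{-2\tilde\tau}+\frac12$ and $\sigma_2=e^{2\tilde\tau}$. Also
\[
Q_0=\tilde z_1\cdot\partial_{\tilde z_1}-\tilde z_2\cdot\partial_{\tilde z_2}
+\tfrac12\Delta_{\tilde z_1}+\tfrac{h^2}2\Delta_{\tilde z_2}.
\]
For a fixed test function $\phi(\tilde\tau,\tilde z)$, Taylor's formula and
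\eqref{eq:exR} give
\[
H_p\phi\to0,\qquad
h^{-1/2}R\phi\to-\tfrac1{24}\partial_{\tilde\xi_1}^3\phi\qquad\text{in }L^2 .
\]
Pair \eqref{eq:w} with $\phi$, using that $H_p$, $R$ and $\cD_p=H_p+R$ are
antisymmetric. The left side tends to $0$, and the right side tends to
$-\frac1{24}\langle\partial_{\tilde\xi_1}^3g_\infty,\phi\rangle$. Hence
$\partial_{\tilde\xi_1}^3g_\infty=0$, which is false for a Gaussian.
\end{proof}

\end{document}
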